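\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cG{{\mathcal G}}
\newcommand\RRR{{\mathbb R}}
\newcommand\ZZZ{{\mathbb Z}}
\newcommand\TTT{{\mathbb T}}
\newcommand\CCC{{\mathbb C}}
\newcommand\res{\mathord{\upharpoonright}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\supt{\operatorname{supt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof of #1.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Complex Function Algebras and Ordered Spaces:\\
A Short Proof of the Hart--Kunen Theorem}
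\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact space $X$ has the \textit{Complex Stone-Weierstrass Property}
(CSWP) iff $C(X)$ is the only uniform algebra on $X$. Hart and Kunen
proved that $L\times S$ has the CSWP when $L$ is a compact ordered space
with no Cantor subset and $S$ is compact and scattered. We give a short
proof from textbook facts. It works directly with the distribution
function of a measure, and needs no structure theory of ordered spaces.
We also prove their more general theorem on PR-scattered spaces, without
the \v Silov Idempotent Theorem.
\end{abstract}

\section{Introduction}
\label{sec-intro}
Throughout, spaces are Hausdorff, and measures are finite, regular and Borel.

\begin{definition}
For compact $X$, give $C(X)=C(X,\CCC)$ the supremum norm.
A \emph{uniform algebra} on $X$ is a closed, point-separating subalgebra
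of $C(X)$ containing the constants. $X$ has the
\emph{Complex Stone-Weierstrass Property (CSWP)} iff it carries no
uniform algebra other than $C(X)$.
\end{definition}

W.~Rudin showed that the CSWP fails for compact spaces containing a Cantor
set \cite{RUD1}, and holds for those which are \emph{scattered}, that is,
in which every non-empty subset has an isolated point \cite{RUD2}.
A Cantor subset is not the only obstruction, since $\beta\mathbb N$ also
fails the CSWP (Hoffman and Singer \cite{HS}). Kunen \cite{KU1} proved
that it is the only obstruction for a compact LOTS (linearly ordered
topological space). The following theorem contains both positive results.

\begin{theorem}[Hart and Kunen \cite{HK}]
\label{thm-main}
Let $L$ be a compact LOTS with no Cantor subset. Then $L\times S$ has the
CSWP for every compact scattered $S$.
\end{theorem}

So, in view of \cite{RUD1}, the product of any compact LOTS and a compact
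scattered space has the CSWP exactly when it has no Cantor subset.
We give short proofs of Theorem \ref{thm-main} and of its generalization
in \cite{HK}, which is Theorem \ref{thm-PR} below.

The proof in \cite{HK} first reduces to separable $L$, and constructs a
map from $L$ into $[0,1]$ with small fibers. This metric quotient is then
refined, by a closing-off argument inside the algebra, until one can find
two functions whose difference has a real part with disconnected range.
The factor $S$ is handled by a theory of ``removable'' spaces.
Later, Kunen \cite[\S5]{KU2} replaced the closing-off by a pigeonhole
argument on the graphs of functions over a metric quotient, damping these
functions by powers of a fixed one. That is the simplest earlier argument
we know, and the closest to ours. It starts from a ``tight'' map with
scattered fibers onto a metric space; for a LOTS, this comes from the
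separability of supports of measures and the structure theory of separable
compact LOTSes.

We keep the differences of \cite{HK}, and the graphs and damping of
\cite{KU2}. The simplification is that no quotient has to be constructed.
De Branges' argument \cite{BRA}, which disposes of idempotents, also supplies
a measure. We plot each function against the distribution function of this
measure, which need not be continuous, and record which squares of a grid
the plot meets. The only property of $L$ then needed is that monotone
sequences converge. Separability, tight maps, total disconnectedness and
removability all drop out of the proof of Theorem \ref{thm-main}.
For Theorem \ref{thm-PR}, the proof in \cite{HK} uses the \v Silov Idempotent
Theorem, which rests on several complex variables, to find a suitable point
of the maximal ideal space. We show that a point evaluation will do.

Section \ref{sec-basic} proves Theorem \ref{thm-main}, apart from one
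counting lemma, whose proof opens Section \ref{sec-narrow}.
Section \ref{sec-supt}, which does not depend on Section \ref{sec-narrow},
proves Theorem \ref{thm-PR}. Section \ref{sec-remarks} discusses the reach
of the method.

\section{Basic Tools}
\label{sec-basic}
We begin with three known facts, on boundaries, measures and idempotents.

Write $\|f\|_H=\sup\{|f(x)|:x\in H\}$. If $\cB$ is a uniform algebra on $F$,
then a closed $H\subseteq F$ is a \emph{boundary} iff $\|f\|_H=\|f\|$ for all
$f\in\cB$. There is a smallest boundary, the \emph{\v Silov boundary}
$\partial\cB$ (see \cite{GAM}). The idempotents $0$ and $1$ are called
\emph{trivial}.

\begin{definition}
A uniform algebra $\cB$ on $K$ is \emph{reduced} iff $|K|>1$, all idempotents
of $\cB$ are trivial, and $\partial\cB=K$.
\end{definition}

\begin{lemma}
\label{lemma-boundary}
If $|F|>1$ and $\cB$ is a uniform algebra on $F$ with only trivial
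idempotents, then the restriction $\cB\res\partial\cB$ is reduced.
\end{lemma}
\begin{proof}
Restriction to $\partial\cB$ is an isometric isomorphism onto its image.
So the image is closed, has only trivial idempotents, has no smaller
boundary, and has dimension greater than $1$.
\end{proof}

The next lemma is de Branges' argument \cite{BRA}; see also \cite[\S5]{HK}.
We write $\supt(\mu)$ for the closed support of $\mu$.

\begin{lemma}
\label{lemma-branges}
If the compact space $X$ fails the CSWP, then there is a positive measure on
$X$ whose support has more than one point and carries a uniform algebra
with only trivial idempotents.
\end{lemma}
\begin{proof}
Let $\cA\ne C(X)$ be a uniform algebra. The complex measures of norm at most
$1$ which annihilate $\cA$ form a weak$^*$ compact convex set other than
$\{0\}$. By the Krein-Milman Theorem, this set has an extreme point $\sigma$
of norm $1$. Let $F=\supt(|\sigma|)$, and let $\cB$ be the closure of
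$\cA\res F$. Then $\sigma$ annihilates $\cB$; in particular $\sigma(F)=0$, so
$|F|>1$. If $e\in\cB$ were a non-trivial idempotent, then $e\sigma$ and
$(1-e)\sigma$ would be non-zero, mutually singular measures annihilating $\cA$,
and $\sigma$ would be a proper convex combination of their normalizations.
\end{proof}

Runge's Theorem (see \cite[Ch.~13]{RUD3}) says that if $E\subset\CCC$ is compact
with connected complement, then each function holomorphic near $E$ is a
uniform limit on $E$ of polynomials. The following use of it goes back to
\cite{RUD1,HS}.

\begin{lemma}
\label{lemma-interval}
If $\cB$ is a reduced algebra on $K$ and $f\in\cB$, then $\Re f(K)$ is an
interval.
\end{lemma}
\begin{proof}
Otherwise, $f(K)$ is covered by two closed rectangles lying strictly on
opposite sides of a vertical line, and meets both. Take polynomials $Q_n$
converging uniformly to $0$ on one rectangle and to $1$ on the other. Then
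$\lim_n Q_n\circ f$ is a non-trivial idempotent of $\cB$.
\end{proof}

The order on $L$ will enter only through the following property.

\begin{definition}
\label{def-narrow}
A compact space $Y$ is \emph{narrow} iff every $\cG\subseteq C(Y,\RRR)$ has a
countable subset $\cG_0$ such that for each $u\in\cG$, there is a $v\in\cG_0$
for which $|u-v|$ omits some value in $[1,2]$.
\end{definition}

\begin{lemma}
\label{lemma-cantor}
Let $\cB$ be a reduced algebra on $K$. Then every narrow closed $Y\subseteq K$
with non-empty interior contains a Cantor set.
\end{lemma}
\begin{proof}
Fix a non-empty open $U\subsetneq K$ with $U\subseteq Y$. Since $K\setminus U$
is not a boundary, there are $k\in\cB$ and $p\in K$ such that, after scaling,
$\|k\|_{K\setminus U}<1<k(p)\in\RRR$. Let
\[
T=\{x\in K:|k(x)|\ge1\}\subseteq Y .
\]
By Lemma \ref{lemma-interval}, $\Re k(T)\supseteq[1,k(p)]$, so the compact set
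$T$ is uncountable. Every uncountable compact metrizable space contains a
Cantor set, so it is enough to find countably many continuous functions which
separate the points of $T$. Let
\[
\cG=\{\Re f: f\in\cB \text{ and } \|f\|_{K\setminus U}<1/2\},
\]
and obtain a countable $\cG_0\subseteq\cG$ by applying Definition
\ref{def-narrow} to the restrictions to $Y$.

Given distinct $x,y\in T$, take $g\in\cB$ with $g(x)=0$ and $g(y)=4$. For large
$n$, the function $u=\Re\big(g\cdot(k/k(y))^n\big)$ is in $\cG$, and $u(x)=0$,
$u(y)=4$. Choose $v\in\cG_0$ and $b\in[1,2]$ such that $|u-v|$ omits $b$ on $Y$.
On the non-empty set $K\setminus U$ we have $|u-v|<1$. Thus the range of $|u-v|$
on $K$ omits $b$ and contains a number below $b$. This range is an interval by
Lemma \ref{lemma-interval}, so $|u-v|<2$ everywhere. Hence $v(x)<2<v(y)$.
\end{proof}

Here is the counting lemma, to be proved in Section \ref{sec-narrow}.

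\begin{lemma}
\label{lemma-lots}
If $\nu$ is a positive measure on a compact LOTS $L$, then every closed
$Y\subseteq\supt(\nu)$ is narrow.
\end{lemma}

\begin{proofof}{Theorem \ref{thm-main}}
Suppose that $L\times S$ fails the CSWP. By Lemmas \ref{lemma-branges} and
\ref{lemma-boundary}, there are a positive measure $\mu$ on $L\times S$ and a
closed $K\subseteq\supt(\mu)$ which carries a reduced algebra. Let $s$ be an
isolated point of the projection of $K$ to $S$. Then
$K\cap(L\times\{s\})=Y\times\{s\}$ is non-empty and clopen in $K$. Also,
$Y\subseteq\supt(\nu)$, where $\nu(E)=\mu(E\times S)$. So $Y$ is narrow by
Lemma \ref{lemma-lots}, and contains a Cantor set by Lemma \ref{lemma-cantor},
a contradiction.
\end{proofof}

The general theorem is phrased in terms of three notions from \cite{HK}.

\begin{definition}
\label{def-remove}
Let $H$ be compact.
\begin{enumerate}
\item $H$ is \emph{removable} iff $\partial\cA\cap U=\emptyset$ whenever $\cA$
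is a uniform algebra with only trivial idempotents on a compact space $X$, and
$U\subsetneq X$ is an open set whose closure embeds in $H$.
\item $H$ is \emph{pseudo-removable (PR)} iff every measure on $H$ has
removable support.
\item $H$ is \emph{PR-scattered} iff every non-empty closed subset of $H$ has a
non-empty relatively open subset whose closure is PR.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{HK}]
\label{thm-PR}
The CSWP holds for all PR-scattered compact spaces.
\end{theorem}

We prove this in Section \ref{sec-supt}. It includes Theorem \ref{thm-main},
by Corollary \ref{cor-remove} below.

\section{Some Narrow Spaces}
\label{sec-narrow}
In a compact LOTS, every sequence has a monotone subsequence, and every
monotone sequence converges.

\begin{proofof}{Lemma \ref{lemma-lots}}
Let $m(x)=\nu\{z\in L:z\le x\}$. For $u\in C(Y,\RRR)$ and $n\ge1$, let
\[
P_n(u)=\big\{\,(\lfloor n\,m(x)\rfloor,\lfloor n\,u(x)\rfloor):x\in Y\,\big\}.
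\]
This is a finite subset of $\ZZZ^2$, and there are only countably many such
sets. So, given $\cG$, there is a countable $\cG_0\subseteq\cG$ such that for
each $u\in\cG$ and each $n$, some $v_n\in\cG_0$ has $P_n(v_n)=P_n(u)$.
Fix such $u$ and $v_n$.

Call two distinct points of $Y$ \emph{adjacent} iff no point of $Y$ lies
strictly between them. Only finitely many adjacent pairs $x<y$ have
$|u(x)-u(y)|\ge1$. Otherwise, there would be a strictly monotone sequence of
such pairs; their left and right endpoints would interlace and so have the same
limit, contradicting the continuity of $u$. We may therefore fix $b\in[1,2]$
such that $|u(x)-u(y)|\ne b$ for all adjacent $x,y$.

We claim that some $|u-v_n|$ omits $b$. If not, choose $x_n\in Y$ with
$|u(x_n)-v_n(x_n)|=b$. Since $P_n(v_n)=P_n(u)$, there is a $y_n\in Y$ with
\[
|m(x_n)-m(y_n)|<1/n \quad\text{and}\quad |v_n(x_n)-u(y_n)|<1/n .
\]
Pass to a subsequence along which $x_n\to x$ and $y_n\to y$ in $Y$. Then
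$|u(x)-u(y)|=b$, so $x$ and $y$ are distinct and not adjacent. Hence the open
interval $I$ of $L$ between them meets $\supt(\nu)$, and $\nu(I)>0$. But each
point of $I$ lies strictly between $x_n$ and $y_n$ for all large $n$, so
Fatou's Lemma gives $\nu(I)\le\liminf_n|m(x_n)-m(y_n)|=0$, a contradiction.
\end{proofof}

The proof of Theorem \ref{thm-main} is now complete. The rest of this section
shows that the same lemmas yield the removable spaces found in \cite[\S3]{HK}.
Observe that narrowness passes to closed subspaces (extend each function by
the Tietze Theorem) and to continuous images (compose each function with the map).

\begin{corollary}
\label{cor-remove}
A narrow space $H$ with no Cantor subset is removable. In particular,
a compact LOTS with no Cantor subset is PR.
\end{corollary}
\begin{proof}
Let $X,U,\cA$ be as in Definition \ref{def-remove}, and suppose that
$K=\partial\cA$ meets $U$. Then $|X|>1$, so $\cA\res K$ is reduced. The set
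$K\cap\overline U$ has non-empty interior in $K$, and it embeds in $H$, so it
is narrow and has no Cantor subset. This contradicts Lemma \ref{lemma-cantor}.
The second statement now follows from Lemma \ref{lemma-lots}.
\end{proof}

A compact $Y$ is \emph{nice}, in the sense of \cite{HK}, iff there is a
continuous map $\pi$ from $Y$ onto a compact metric space $M$ such that all
fibers are scattered and each $f\in C(Y)$ is constant on all but countably
many fibers.

\begin{proposition}
Every nice space is narrow, and hence is removable if it has no Cantor subset.
\end{proposition}
\begin{proof}
For each $n$, partition $M$ into finitely many pieces of diameter less than
$1/n$. Repeat the proof of Lemma \ref{lemma-lots}, with the piece containing
$\pi(x)$ in place of $\lfloor n\,m(x)\rfloor$. A continuous real function on a
compact scattered space has countable range \cite{RUD2}, so
$\{|u(x)-u(y)|:\pi(x)=\pi(y)\}$ is countable; take $b\in[1,2]$ outside this set.
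If no $|u-v_n|$ omitted $b$, then a cluster point $(x,y)$ of the pairs
$(x_n,y_n)$ would have $\pi(x)=\pi(y)$ and $|u(x)-u(y)|=b$.
\end{proof}

\section{Supports of Point Evaluations}
\label{sec-supt}
For Theorem \ref{thm-main}, it was enough to have a reduced algebra on a
\emph{subset} of the support of a measure. For Theorem \ref{thm-PR}, we need
one on the whole support. We use the minimal supports of \cite[\S4]{HK}.
The additional observation is that either Lemma \ref{lemma-branges} already
gives a reduced algebra, or there is a point off the \v Silov boundary, and
then evaluation at that point has a minimal support which is not a singleton.

\begin{lemma}
\label{lemma-support}
If the compact space $X$ fails the CSWP, then there is a positive measure on
$X$ whose support carries a reduced algebra.
\end{lemma}
\begin{proof}
Let $F$ be the support and $\cB$ the algebra given by Lemma
\ref{lemma-branges}. If $\partial\cB=F$, we are done. Otherwise, fix
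$p\in F\setminus\partial\cB$, and consider the non-empty closed
$H\subseteq\partial\cB$ such that
\[
|f(p)|\le\|f\|_H\quad\text{for all } f\in\cB. \tag{$*$}
\]
One such set is $\partial\cB$. Condition $(*)$ says that $H$ meets each of the
compact sets $\{x:|f(x)|\ge|f(p)|\}$, so it is preserved by intersections of
chains. By Zorn's Lemma, there is a minimal such set $K$. Since $p\notin K$ and
$\cB$ separates points, $|K|>1$. Let $\cB'$ be the closure of $\cB\res K$.
By $(*)$, the map $f\res K\mapsto f(p)$ is well defined, and extends to a
multiplicative linear functional $\varphi$ of norm $1$ on $\cB'$. By the
Hahn-Banach Theorem, $\varphi$ is represented by a measure $\sigma$ of norm $1$
on $K$.

Each of the following closed subsets of $K$ satisfies $(*)$, and so equals $K$:
\begin{enumerate}
\item $\supt(|\sigma|)$;
\item $\partial\cB'$;
\item $\{x:e(x)=1\}$, whenever $e\in\cB'$ is an idempotent with $\varphi(e)=1$.
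\end{enumerate}
For (1) and (2), use $\|\sigma\|=\|\varphi\|=1$; for (3), use
$\varphi(f)=\varphi(ef)$. Every idempotent $e\in\cB'$ has $\varphi(e)=1$ or
$\varphi(1-e)=1$, so it is trivial by (3). Thus $\cB'$ is a reduced algebra on
$K=\supt(|\sigma|)$.
\end{proof}

\begin{proofof}{Theorem \ref{thm-PR}}
Suppose that $X$ is PR-scattered and fails the CSWP. By Lemma
\ref{lemma-support}, there is a reduced algebra $\cB$ on $K=\supt(\mu)$ for some
positive $\mu$. Choose a non-empty relatively open $U\subseteq K$ such that
$\overline U$ is PR, and then a non-empty relatively open $V\subseteq U$ with
$V\ne K$. The restriction of $\mu$ to $V$ is a measure on $\overline U$ with
support $\overline V$, so $\overline V$ is removable. Hence
$\partial\cB\cap V=\emptyset$, contradicting $\partial\cB=K$.
\end{proofof}

\section{Remarks and Examples}
\label{sec-remarks}
The second case in Lemma \ref{lemma-support} does occur. As pointed out in
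\cite[\S5]{HK}, de Branges' argument may produce the disc algebra restricted to
$F=\TTT\cup\{0\}$, where $\TTT$ is the unit circle. Our proof then takes $p=0$
and $K=\TTT$.

Removing idempotents first and then passing to the \v Silov boundary, as in
Section \ref{sec-basic}, is implicit in \cite[\S2]{HK}. Feinstein and Izzo
\cite[\S3]{FI} use the same two steps to obtain Rudin's theorem on scattered
spaces without the \v Silov Idempotent Theorem.

Since narrowness passes to continuous images, we also get the following
extension of Theorem \ref{thm-main}, which we have not seen stated elsewhere.

\begin{proposition}
Let $X$ be a continuous image of a compact LOTS, and assume that $X$ has no
Cantor subset. Then $X$ is PR, and $X\times S$ has the CSWP for every compact
scattered $S$.
\end{proposition}
\begin{proof}
Let $q$ map the compact LOTS $L$ onto $X$. By the Hahn-Banach Theorem, each
positive measure $\mu$ on $X$ is the image under $q$ of a positive measure $\nu$
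on $L$. Then $\supt(\mu)\subseteq q(\supt(\nu))$, so $\supt(\mu)$ is narrow, and
is removable by Corollary \ref{cor-remove}. Thus $X$ and its closed subsets are
PR. Each non-empty closed subset of $X\times S$ has a non-empty relatively
clopen subset lying in one slice $X\times\{s\}$, so Theorem \ref{thm-PR} applies.
\end{proof}

Products are another matter.

\begin{example}
The double arrow space $D$ is narrow, but $D\times D$ is not.
\end{example}
\begin{proof}
$D$ is a separable compact LOTS, so it is the support of a measure, and Lemma
\ref{lemma-lots} applies. Let $h$ map $D$ continuously onto $[1,2]$. For each of
the uncountably many clopen initial segments $J$ of $D$, let
$u_J(x,y)=\chi_J(x)h(y)$. If $J\ne J'$, then $|u_J-u_{J'}|$ takes every value in
$[1,2]$. So Definition \ref{def-narrow} fails for the family of all $u_J$.
\end{proof}

Kunen \cite{KU2} proves the CSWP for all finite powers of $D$, and for the
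compact subspaces of a product of three LOTSes which have no Cantor subset.
Those results use the additional machinery of that paper, and we do not
reprove them here.

\begin{thebibliography}{99}

\bibitem{BRA} L. de Branges,
The Stone-Weierstrass theorem,
\textit{Proc. Amer. Math. Soc.} 10 (1959) 822--824.

\bibitem{FI} J. F. Feinstein and A. J. Izzo,
A nontrivial uniform algebra regular on the Cantor set,
arXiv:2511.14020 (2025).

\bibitem{GAM} T. W. Gamelin,
\textit{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{HK} J. E. Hart and K. Kunen,
Complex function algebras and removable spaces,
arXiv:math/0311392 (2003).

\bibitem{HS} K. Hoffman and I. M. Singer,
Maximal algebras of continuous functions,
\textit{Acta Math.} 103 (1960) 217--241.

\bibitem{KU1} K. Kunen,
The complex Stone-Weierstrass property,
\textit{Fund. Math.} 182 (2004) 151--167.

\bibitem{KU2} K. Kunen,
Ordered spaces, metric preimages, and function algebras,
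arXiv:math/0512553 (2005).

\bibitem{RUD1} W. Rudin,
Subalgebras of spaces of continuous functions,
\textit{Proc. Amer. Math. Soc.} 7 (1956) 825--830.

\bibitem{RUD2} W. Rudin,
Continuous functions on compact spaces without perfect subsets,
\textit{Proc. Amer. Math. Soc.} 8 (1957) 39--42.

\bibitem{RUD3} W. Rudin,
\textit{Real and Complex Analysis}, Third Edition, McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
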